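\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\e}{{\varepsilon}}
\newcommand{\Q}{{\mathcal Q}}
\DeclareMathOperator{\re}{Re}

\title{A heat kernel proof of uniqueness for Yang-Mills potentials
in domains with obstacles.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of Eskin's theorem that, in a domain with obstacles,
the Dirichlet-to-Neumann operators on the outer boundary for an interval of
frequencies determine the Yang-Mills potentials up to a gauge. The potentials
need not be Hermitian, and the obstacles may trap rays. The gauge is obtained
as the initial value of a kernel that solves the heat equation for one pair
of potentials in its first variable and for the other pair in its second.
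\end{abstract}

\section{Introduction.}

Throughout, $\Omega=\Omega_0\setminus\bigcup_{j=1}^r\overline{\Omega_j}$ is a
connected domain in $\R^n$, $n\geq2$. Here $\Omega_0$ is smooth and bounded,
and the obstacles $\Omega_j$ are smooth domains whose closures are disjoint and
lie in $\Omega_0$. Yang-Mills potentials $A=(A_1,\dots,A_n)$, $V$ are arbitrary
complex $m\times m$ matrices, smooth in $\overline\Omega$. Put
\begin{equation}\label{eq:P}
P=\sum_{j=1}^n\Big(-i\frac{\partial}{\partial x_j}+A_j(x)\Big)^2+V(x).
\end{equation}
When $k^2$ is not a Dirichlet eigenvalue of $P$, the problem
\begin{equation}\label{eq:bvp}
Pu=k^2u\ \mbox{ in }\Omega,\qquad u|_{\partial\Omega_0}=f,\qquad
u|_{\partial\Omega_j}=0,\quad 1\leq j\leq r,
\end{equation}
defines the Dirichlet-to-Neumann (D-to-N) operator
$\Lambda(k)f=(\partial_\nu u+i(A\cdot\nu)u)|_{\partial\Omega_0}$, with $\nu$ the
outward unit normal. Write $G(\Omega)$ for the group of smooth invertible
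matrix functions on $\overline\Omega$. Two pairs $(A,V)$, $(A',V')$ are gauge
equivalent if, for some $g\in G(\Omega)$,
\begin{equation}\label{eq:gauge}
A'=g^{-1}Ag-ig^{-1}\nabla g,\qquad V'=g^{-1}Vg.
\end{equation}
This is the same as $P'=g^{-1}Pg$, and it implies $\Lambda'=g^{-1}\Lambda g$.
Our aim is to prove the main theorem of [E]:

\begin{theorem}\label{theo:main}
Let $g_0\in G(\Omega)$, and suppose that $\Lambda'(k)=g_0\Lambda(k)g_0^{-1}$ for
all $k$ in an interval $(k_0-\delta_0,k_0+\delta_0)$, $k_0>0$, $\delta_0>0$.
Then $(A,V)$ and $(A',V')$ are gauge equivalent. If $g_0=I_m$ on
$\partial\Omega_0$, then (\ref{eq:gauge}) holds with $g=I_m$ on
$\partial\Omega_0$.
\end{theorem}

The argument in [E] passes to the wave equation. It recovers the potentials
layer by layer with a variant of Belishev's boundary control method [B], taken
from [E1], and joins the local gauges by geometric optics along broken rays.
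Kurylev, Oksanen and Paternain [KOP] gave a simpler proof for Hermitian
potentials, also by boundary control. Both proofs rest on Tataru's unique
continuation theorem [T].

The Hermitian assumption is a real restriction for that method. Although [E]
expressly allows non-Hermitian potentials, the local lemma it quotes is stated
in the current version of [E1] for self-adjoint operators only. The
non-self-adjoint result of [E2] assumes the geometric control condition, which
already fails for a ball with two obstacles; see also the introduction of
[KOP]. I know of no complete earlier proof without symmetry or geometric
assumptions. The proof below needs neither.

The proof has two steps. In \S2 we construct a kernel $H(t,x,y)$ that solves one
of the two heat equations in $x$ and the other in $y$. In \S3 we show that
$H(t,x,y)\to g(x)\delta(x-y)$ as $t\to0$, and $g$ is the required gauge. The one
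estimate needed for this is proved in \S4, by a comparison function and
integration by parts. Since $H$ is defined globally, $g$ is single-valued, so the
holonomy responsible for the Aharonov-Bohm effect needs no separate treatment.
We use no wave equation, boundary control, Tataru's theorem or broken rays.
Apart from basic elliptic and parabolic theory, we quote only the two classical
facts (B) and (C) of \S2. The further results of [E], on finite observation time
and on unknown metrics, are not considered here.

The idea of a kernel solving different equations in its two variables comes from
[O1], [O2]. There a mixed Green kernel is continued towards the diagonal, to
recover metrics and rank-two unitary connections at zero frequency for
$n\geq3$. With the heat equation the mixed kernel exists everywhere from the
start, and only has to be estimated. That the gluing of local gauges can be
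avoided was observed in [KOP]. The reduction to interior data follows [KV],
[LeU], [LaU], and the commutator computation in \S4 is the usual one for
Carleman estimates [H].

\section{Inverse problem for the parabolic system.}

Let $M\subset\R^n$ be a smooth bounded connected domain and let $U\subset M$ be
open and nonempty. Let $P_1,P_2$ be operators (\ref{eq:P}) in $M$ with potentials
$A^{(j)},V^{(j)}$ and zero Dirichlet conditions. Denote by $H_j(t,x,y)$ the kernel
of $e^{-tP_j}$. We shall deduce Theorem \ref{theo:main} from the following
statement.

\begin{theorem}\label{theo:heat}
If $H_1(t,x,y)=H_2(t,x,y)$ for $t>0$ and $x,y\in U$, then $P_2g=gP_1$ for some
$g\in G(M)$ with $g=I_m$ in $U$.
\end{theorem}

To make the reduction, take $P_1=g_0^{-1}P'g_0$ and $P_2=P$ in $\Omega$. Their
D-to-N operators are analytic in $k^2$ off a discrete set, so they agree for
$k^2=-\lambda^2$ and all large $\lambda$. Let $z$ be the distance to
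$\partial\Omega_0$, and let $\chi(z)$ be a cutoff supported in a thin collar and
equal to $1$ near $z=0$. We may assume that $A^{(j)}\cdot\nabla z=0$ near
$\partial\Omega_0$. Indeed, solve
$\partial_zg_j+i(A^{(j)}\cdot\nabla z)g_j=0$, $g_j|_{z=0}=I_m$, and replace $z$ by
$z\chi(z)$ in the solution to get a gauge in $G(\Omega)$.

\begin{lemma}\label{lma:jets}
The coefficients of $P_2-P_1=F\cdot\nabla+F^0$ vanish to infinite order on
$\partial\Omega_0$.
\end{lemma}

\begin{proof}
Otherwise, for some $j\geq0$, we have $F=z^jF_j+O(z^{j+1})$ and
$zF^0=z^jF^0_j+O(z^{j+1})$, where $F_j,F^0_j$ are functions on $\partial\Omega_0$,
not both zero. Note that $F$ is tangential in the collar and that $F^0_0=0$.

Take a real function $\vartheta$ and vector functions $f,f'$, smooth on
$\partial\Omega_0$. Solve $(P_1+\lambda^2)u=0$ and $(P_2^*+\lambda^2)v=0$ with data
$e^{i\lambda\vartheta}f$ and $e^{i\lambda\vartheta}f'$ on $\partial\Omega_0$, and zero
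on the obstacles. Green's formula and the equality of the D-to-N operators give
$((P_2-P_1)u,v)=0$. Put
\[
\omega=(1+|\nabla\vartheta|^2)^{1/2}\big|_{\partial\Omega_0},\qquad
u_0=\chi(z)e^{\lambda(i\vartheta-\omega z)}f,
\]
and define $v_0$ likewise from $f'$. Then
$(P_1+\lambda^2)u_0=O(\lambda+\lambda^2z)e^{-\lambda z}$. In the norm
$\|e^{\lambda z/2}\nabla u\|_{L^2}+\lambda\|e^{\lambda z/2}u\|_{L^2}$ we have
$u_0=O(\lambda^{1/2})$. Multiplying the equation for $u-u_0$ by
$e^{\lambda z}\overline{(u-u_0)}$ and integrating gives
$u-u_0=O(\lambda^{-1/2})$ in this norm. The same holds for $v$. Since
$z^le^{-\lambda z}\leq C_l\lambda^{-l}$, replacing $u,v$ by $u_0,v_0$ changes
$((P_2-P_1)u,v)$ by $O(\lambda^{-j-1})$. Multiply by $\lambda^j$ and let
$\lambda\to\infty$. As $f,f'$ are arbitrary, we get
\[
\frac{j!}{(2\omega)^{j+1}}\,iF_j\cdot\nabla\vartheta
+\frac{(j-1)!}{(2\omega)^j}\,F^0_j=0,
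\]
the second term being absent if $j=0$. The choice $\vartheta=0$ gives $F^0_j=0$,
and then general $\vartheta$ gives $F_j=0$. This is a contradiction.
\end{proof}

By the lemma, both pairs of potentials extend smoothly to a ball
$B_0\supset\overline{\Omega_0}$ with the same values in
$U=B_0\setminus\overline{\Omega_0}$. Let
$M=B_0\setminus\bigcup_{j=1}^r\overline{\Omega_j}$ and $f\in C_0^\infty(U)$.
Replace $(P_1+\lambda^2)^{-1}f$ inside $\Omega$ by the solution of
$(P_2+\lambda^2)u=0$ with the same Dirichlet data. The Cauchy data on
$\partial\Omega_0$ do not change, so the result is $(P_2+\lambda^2)^{-1}f$. Thus the
two resolvent kernels agree on $U\times U$. By uniqueness for the Laplace
transform, so do the heat kernels. Hence Theorem \ref{theo:heat} implies
Theorem \ref{theo:main}.

\medskip
We shall use three facts about the system $v_t+Pv=0$. They apply also to $P^*$,
which has the same form as $P$.

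\medskip
(A) {\it For $0<t\leq1$ we have $|H_j(t,x,y)|\leq Ct^{-n/2}e^{-|x-y|^2/8t}$.}

Indeed, $(\partial_t-\Delta)|v|^2\leq C|v|^2$, so the maximum principle gives
$|v(t,x)|^2\leq Ct^{-n/2}\int e^{-|x-y|^2/4t}|v(0,y)|^2dy$. This means that
$e^{|x-y|^2/8t}H_j(t,x,y)$ has norm $O(t^{-n/4})$ in $L^2(dy)$. The adjoint gives
the same in $L^2(dx)$. Now use the semigroup law and the Cauchy-Schwarz
inequality.

\medskip
(B) {\it If $v=0$ on $\partial M$ and $0<T\leq1$, then
$\|v(T)\|_{L^2(M)}\leq e^{C/T}\|v\|_{L^2((0,T)\times U)}$.}

This is the observability inequality of Fursikov and Imanuvilov. Their scalar
estimate ([FI]; see [FG, Lemma 1.3]) gives a positive $\eta\in C(\overline M)$ such
that, for $\theta=C_1T/(t(T-t))$, all large $C_1$, and all $v$ vanishing on
$\partial M$,
\[
\int_0^T\!\!\int_Me^{-2\theta\eta}(\theta^3|v|^2+\theta|\nabla v|^2)\leq
C\int_0^T\!\!\int_Me^{-2\theta\eta}\big(|v_t-\Delta v|^2+1_U\theta^3|v|^2\big),
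\]
with $C$ independent of $C_1$ and $T$. Sum over the components and absorb the
lower order terms, using $\theta\geq4C_1$. Restricting the left side to
$T/4<t<3T/4$ gives (B).

\medskip
(C) {\it Let $O$ be open and connected. If a smooth vector function satisfies
$|v_t-\Delta v|\leq C(|v|+|\nabla v|)$ in $(0,T)\times O$ and vanishes in
$(0,T)\times O'$ for a nonempty open $O'\subset O$, then $v=0$.}

See [SS], and [ESS, Theorem 4.1] for vector functions.

\medskip
We now construct the mixed kernel. In the expression $P_2H$ the operator acts in
$x$. By $HP_1$ we mean the kernel of the composition, so that the transpose of
$P_1$ acts in $y$.

\begin{lemma}\label{lma:mixed}
Under the hypothesis of Theorem \ref{theo:heat} there is a smooth matrix function
$H$ on $(0,1)\times M\times M$ such that
\begin{equation}\label{eq:mixed}
\partial_tH=-P_2H=-HP_1,\qquad |H|\leq e^{C/t},
\end{equation}
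$H=H_1$ when $x\in U$, and $H=H_2$ when $y\in U$.
\end{lemma}

\begin{proof}
For $\varphi\in L^2(M)$ define $H(t)\varphi$ to be the function $\psi\in L^2(M)$ with
\begin{equation}\label{eq:def}
e^{-sP_2}\psi=e^{-(s+t)P_1}\varphi\ \mbox{ in }U\quad\mbox{for all }s\geq0.
\end{equation}
There is at most one such $\psi$, by (B) for $P_2$. By duality, (B) for $P_1^*$
gives $f\in L^2((0,t)\times U)$ with
\[
e^{-tP_1}\varphi=\int_0^te^{-sP_1}f(s)\,ds,\qquad\|f\|\leq e^{C/t}\|\varphi\|.
\]
Since $H_1=H_2$ on $U\times U$, the function $\psi=\int_0^te^{-sP_2}f(s)\,ds$ satisfies
(\ref{eq:def}). Thus $H(t)$ is a linear operator of norm at most $e^{C/t}$.

Uniqueness in (\ref{eq:def}) gives $H(t+s)=e^{-sP_2}H(t)=H(t)e^{-sP_1}$. In particular
$H(3t)=e^{-tP_2}H(t)e^{-tP_1}$. So $H(t)$ has a smooth kernel, and (\ref{eq:mixed})
follows with the help of (A). Taking $s=0$ in (\ref{eq:def}) gives $H=H_1$ for
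$x\in U$. If $\varphi$ is supported in $U$, then $\psi=e^{-tP_2}\varphi$ satisfies
(\ref{eq:def}), so $H=H_2$ for $y\in U$.
\end{proof}

\section{Global gauge equivalence.}

Call an open set $O\subset M$ {\it good} if it carries a smooth invertible matrix
function $g$ such that, for $0<t<1$,
\begin{equation}\label{eq:good}
\begin{aligned}
H(t,x,y)&=g(x)H_1(t,x,y)&&\mbox{for }x\in O,\ y\in M,\\
H(t,x,y)&=H_2(t,x,y)g(y)&&\mbox{for }x\in M,\ y\in O.
\end{aligned}
\end{equation}
Letting $t\to0$ in (\ref{eq:good}) and (\ref{eq:mixed}), we see that $g$ is unique
and that $P_2g=gP_1$ in $O$. In particular
\begin{equation}\label{eq:ode}
\nabla g=i(gA^{(1)}-A^{(2)}g).
\end{equation}
By uniqueness, a union of good sets is good. The set $U$ is good, with $g=I_m$.

\begin{lemma}\label{lma:ball}
If an open ball $B$ is good and $\overline B\subset M$, then some larger concentric
ball is good.
\end{lemma}

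This lemma gives Theorem \ref{theo:heat} at once. With each of its points $x_0$,
the largest good set contains the ball about $x_0$ of radius
$\mathrm{dist}(x_0,\partial M)$. So it is closed in $M$, and therefore equals $M$.
Solving the linear equation (\ref{eq:ode}) along the normals to $\partial M$, from
an interior parallel surface, shows that $g$ is smooth and invertible up to
$\partial M$.

\begin{proof}[Proof of Lemma \ref{lma:ball}]
After a translation and a dilation, $B$ is the unit ball. In a slightly larger
ball define smooth invertible matrices $g_1,g_2$ by
\[
x\cdot(\nabla g_j+iA^{(j)}g_j)=0,\qquad g_1(0)=I_m,\quad g_2(0)=g(0).
\]
By (\ref{eq:ode}), $g=g_2g_1^{-1}$ in $B$. The vector potentials of
$\hat P_j=g_j^{-1}P_jg_j$ have no radial component, and
$\hat H=g_2(x)^{-1}Hg_1(y)$ satisfies (\ref{eq:mixed}) with $\hat P_j$ in place of
$P_j$. In $B\times B$ we have $\hat H\to\delta(x-y)I_m$ as $t\to0$. We shall show
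that this limit persists beyond $\partial B$.

Write $x=\rho\alpha$, $y=\rho'\alpha'$ with $\alpha,\alpha'\in S^{n-1}$, and put
\[
u=(\rho\rho')^{\frac{n-1}2}\hat H,\qquad s=\rho+\rho',\qquad q=\rho-\rho',\qquad
p=2-\frac4s.
\]
We regard $u$ as a function of $(t,p,q)$ with values in
$L^2(S^{n-1}\times S^{n-1};\C^{m\times m})$, whose norm is denoted by $\|\cdot\|$.
We consider it for $0<t\leq T\leq e^{-2}$ and $|p|,|q|\leq a\leq\frac14$, with $T$ and
$a$ small. Let $L,L'\geq0$ be the spherical Laplacians in $\alpha,\alpha'$. The mean
and the difference of the two equations in (\ref{eq:mixed}) become
\begin{align}
u_t&=u_{ss}+u_{qq}-\tfrac12(\rho^{-2}L+\rho'^{-2}L')u+R_1u,\label{eq:par}\\
u_{pq}&=Eu+R_2u,\qquad E=\frac{L}{4(1+q/s)^2}-\frac{L'}{4(1-q/s)^2}.\label{eq:hyp}
\end{align}
Here $R_1,R_2$ are first order operators in $\alpha,\alpha'$ alone, with smooth
coefficients independent of $t$. The variable $p$ is chosen so that $\partial_pE$
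vanishes at $q=0$. If $|q|\geq2p$, then $\min(\rho,\rho')\leq1$. Also
$|x-y|\geq|q|$. So (\ref{eq:mixed}), (\ref{eq:good}) and (A) give, for some $N\geq1$,
\begin{equation}\label{eq:data}
\|u\|\leq e^{N^2/t}\ \mbox{ everywhere},\qquad
\|u\|\leq t^{-N}e^{-q^2/8t}\ \mbox{ for }|q|\geq2p.
\end{equation}
The next lemma is proved in \S4.

\begin{lemma}\label{lma:est}
If a smooth $u$ satisfies (\ref{eq:par})--(\ref{eq:data}), then there are $d,N'>0$
such that for $|p|\leq d/2$ we have $\|u\|\leq t^{-N'}$, and $\|u\|\to0$ as $t\to0$
locally uniformly in $q\neq0$.
\end{lemma}

Pair $u$ with a test function supported in $|p|<d/2$, $|q|<a$. By (\ref{eq:par}),
every $t$-derivative of the pairing is $O(t^{-N'})$. Repeated integration in $t$
shows that these derivatives are in fact bounded. Hence $u$ has a distributional
limit $J$ as $t\to0$. It solves (\ref{eq:hyp}) and is supported in $q=0$. So for
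$|p|<d/4$,
\[
J=\sum_{j=0}^lJ_j(p,\alpha,\alpha')\,\delta^{(j)}(q).
\]
The coefficient of $\delta^{(l+1)}(q)$ in (\ref{eq:hyp}) gives $\partial_pJ_l=0$. For
$p<0$ we know that $J=\delta(q)\delta(\alpha,\alpha')I_m$, where
$\delta(\alpha,\alpha')$ is the kernel of the identity on the sphere. Thus $J_l=0$
if $l>0$. We may therefore take $l=0$, and the same formula for $J$ holds for all
$|p|<d/4$.

This says that $\hat H\to\delta(x-y)I_m$ for $x,y$ near $\partial B$. Passing to the
limit in $\hat P_2\hat H=\hat H\hat P_1$ gives $\hat P_2=\hat P_1$ near $\partial B$.
Hence $g=g_2g_1^{-1}$ satisfies $P_2g=gP_1$ in a ball $B'$ larger than $B$. The two
sides of the first equality in (\ref{eq:good}) now solve the same heat equation in
$x\in B'$, and agree for $x\in B$. By (C) they agree for $x\in B'$. The second
equality follows in the same way, in the variable $y$.
\end{proof}

\section{Estimate of the mixed kernel.}

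It remains to prove Lemma \ref{lma:est}. We lower a comparison function until it
touches $\log\|u\|$, and show that touching is impossible.

Four constants will be fixed, in this order: $c\leq\frac18$ small, $\kappa$ large,
$d$ small and $K$ large. The letter $C$ denotes constants independent of
$\kappa,d,K$. The letter $C'$ denotes constants that may depend on $\kappa$ and on
$R_1,R_2$, but not on $d$ or $K$. Put $D=d^{2/3}$. We require from the start that
\begin{equation}\label{eq:small}
c\kappa^2\geq8,\qquad 4\kappa D\leq a,\qquad
2d+d\log(1+\kappa N/d)\leq D/2,\qquad K^2>N.
\end{equation}

\medskip\noindent{\bf The comparison function.}
For $\mu\geq0$ let $b=b(t,p)$ be the unique positive solution of
\begin{equation}\label{eq:b}
p=d+d\log\Big(1+\frac bd\Big)-\frac{\sigma(t)}b,\qquad
\sigma(t)=K\sqrt{t\log(1/t)}+\mu t^{-1/\kappa},
\end{equation}
and put
\[
\beta=\frac b\kappa,\qquad
\Psi=\frac1t\min\big\{\beta^2,\ 2\beta^2-c\,(|q|-b)_+^2\big\}.
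\]
As a function of $q$, $e^\Psi$ has a flat top of width comparable to $b$, and
Gaussian sides. The width is very large at $p=D$, and is $O(\sigma)$ for $p<d$. We
claim that for every $\mu>0$,
\begin{equation}\label{eq:claim}
\|u\|\leq e^\Psi\quad\mbox{for }0<t\leq T,\ |p|\leq D,\ |q|\leq a.
\end{equation}
Lemma \ref{lma:est} follows by letting $\mu\to0$, because (\ref{eq:b}) then gives
$b\leq2Kd^{-1}\sqrt{t\log(1/t)}$ for $|p|\leq d/2$.

Consider a point of this region at which $\|u\|\geq e^\Psi$. There $\beta\leq N$,
since otherwise $b>|q|$ and $\Psi>N^2/t$. By (\ref{eq:small}) and (\ref{eq:b}) it
follows that $p\leq D/2$ and $\sigma\leq2Db\leq\beta$. Hence
$\Psi\geq K^2\log(1/t)-q^2/8t$, and (\ref{eq:data}) excludes $|q|\geq2p$. So at any
such point
\begin{equation}\label{eq:contact}
\sigma(t)\leq\beta\leq N,\qquad |q|<2p\leq D.
\end{equation}
In particular $\mu\leq N$ and $(\mu/N)^\kappa\leq t\leq N^2/K^2$.

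Suppose that the claim fails. By compactness there is a largest $\mu>0$ for which
such a point $(t_0,p_0,q_0)$ exists. For this $\mu$, (\ref{eq:claim}) holds, with
equality at that point. We call it the contact point and mark values there by the
subscript $0$. Put
\[
\lambda=\frac{\beta_0^2}{t_0},\qquad h=\min(\beta_0,D),\qquad
\ell=\frac{db_0}{d+b_0}+\frac{\sigma_0}{b_0}.
\]
Then $1/\ell\leq1/d+1/b_0$. By (\ref{eq:small}), (\ref{eq:b}) and (\ref{eq:contact}),
\begin{equation}\label{eq:scales}
\lambda\geq K^2\log(1/t_0),\qquad\ell\leq D/2,\qquad\ell+h^2/\ell\leq3d^{1/3}.
\end{equation}

Introduce coordinates $\tau,X,Y$ by
\[
t=t_0(1+\tau),\qquad p=p_0+\ell X,\qquad q=hY.
\]
For large $K$, (\ref{eq:claim}) applies when $|\tau|,|X|\leq\frac12$ and
$|Y|\leq4\kappa$. The function $\gamma(\tau,X)=b/b_0$ satisfies
\[
X=\frac{1-\theta_1}{\theta_2}\log\big(1+\theta_2(\gamma-1)\big)
+\theta_1\Big(1-\frac{\sigma(t)}{\sigma_0\gamma}\Big),
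\]
where $\theta_1=\sigma_0/(\ell b_0)$ and $\theta_2=b_0/(d+b_0)$ lie in $(0,1)$. The
$\tau$-derivatives of $\sigma/\sigma_0$ are bounded by absolute constants, and
$t\sigma'\geq-\sigma/\kappa$. By the implicit function theorem, each derivative of
$\gamma$ is bounded by an absolute constant in a fixed neighborhood of the origin,
and
\begin{equation}\label{eq:gamma}
\gamma=\gamma_X=1,\qquad\gamma_\tau\geq-1/\kappa\qquad\mbox{at }\tau=X=0.
\end{equation}

\medskip\noindent{\bf Two weighted inequalities.}
Let $\Pi\subset\{|\tau|,|X|\leq\frac12,\ |Y|\leq4\kappa\}$ be a box containing the
contact point. Call a real smooth function $\phi$ on $\Pi$ {\it admissible} if
$\|\phi\|_{C^4}\leq C'$ and, for some $\e>0$ independent of $d$ and $K$,
\[
e^{\lambda\phi}\|u\|\geq1\ \mbox{ at the contact point},\qquad
e^{\lambda\phi}\|u\|\leq e^{-\e\lambda}\ \mbox{ within $\e$ of }\partial\Pi.
\]
Write $\|v\|_1^2=\|v\|^2+((L+L')v,v)$ and
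\begin{gather*}
Z=\phi_X\partial_Y+\phi_Y\partial_X+\phi_{XY},\qquad
\Theta=\sup_\Pi\big(1+(\phi_\tau)_++\phi_Y^2+h^2\ell^{-2}\phi_X^2\big),\\
\Q(v_1,v_2)=\phi_{YY}\|v_1\|^2+2\phi_{XY}\re(v_1,v_2)+\phi_{XX}\|v_2\|^2.
\end{gather*}
We use $\Q$ both for vectors and for numbers. Integrals are taken over $\Pi$.

\begin{lemma}\label{lma:carl}
If $\phi$ is admissible and $K$ is large, there is a smooth $w\not\equiv0$,
compactly supported in $\Pi$, such that
\begin{gather}
\int\big(\|w_Y\|^2+h^2\|w\|_1^2\big)\leq C\Theta\lambda^2\int\|w\|^2,
\label{eq:energy}\\
\begin{split}
\int\big(\lambda\|Zw\|^2+\Q(w_X,w_Y)+\lambda^2&\Q(\phi_X,\phi_Y)\|w\|^2\big)\\
&\leq C'(1+d^{1/3}\lambda^2)\int\|w\|^2.
\end{split}\label{eq:carl}
\end{gather}
\end{lemma}

\begin{proof}
Put $w=\chi e^{\lambda\phi}u$, where the cutoff $\chi$ is $0$ within $\e/3$ of
$\partial\Pi$ and is $1$ beyond distance $2\e/3$. We have $\lambda\leq N^2/t_0$, and
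$h,\ell\geq\sqrt{t_0}$ for large $K$. So $\lambda\phi$ varies by at most $1$ on balls
of radius $t_0^3$ in $(t,p,q)$. Apply the interior estimates for the parabolic
system (\ref{eq:par}) on such balls; they lose only a power of $t_0$. At the
contact point they give $\int\|w\|^2\geq t_0^{C'}$. They also show that the terms
containing derivatives of $\chi$ in the equations for $w$ are bounded by
$t_0^{-C'}e^{-\e\lambda}\leq t_0^{\e K^2-C'}$. Thus for large $K$ the $L^2$ norm of these
terms is smaller than that of $w$.

Take the real inner product with $w$ of the equation for $w$ that follows from
(\ref{eq:par}), and integrate by parts in $dt\,ds\,dq$. After absorbing $R_1$ we get
\[
\int\big(\|w_q\|^2+\tfrac18\|w\|_1^2\big)\leq
\int\big(\lambda\phi_t+\lambda^2\phi_s^2+\lambda^2\phi_q^2+C'\big)\|w\|^2.
\]
Multiply by $h^2$. Since $h^2/t_0\leq\lambda$ and $\frac12\leq dp/ds\leq2$, this gives
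(\ref{eq:energy}).

Up to the cutoff terms, (\ref{eq:hyp}) reads
\[
(S-\lambda Z)w=\ell hR_2w,\qquad
S=\partial_X\partial_Y+\lambda^2\phi_X\phi_Y-\ell hE.
\]
With respect to $d\tau\,dX\,dY$, the operator $S$ is symmetric and $Z$ is
skew-symmetric. Therefore
\[
\int\big(\lambda^2\|Zw\|^2+\lambda([Z,S]w,w)\big)\leq\int\|(S-\lambda Z)w\|^2
\leq C'\int\big(\ell^2h^2\|w\|_1^2+\|w\|^2\big).
\]
Computing the commutator, we find
\begin{multline*}
\int([Z,S]w,w)=\int\Big(\Q(w_X,w_Y)
+\big(\lambda^2\Q(\phi_X,\phi_Y)-\phi_{XXYY}\big)\|w\|^2\Big)\\
-\ell h\int\big((h\phi_XE_q+\ell\phi_YE_p)w,w\big).
\end{multline*}
By (\ref{eq:hyp}), $|(E_qw,w)|\leq C\|w\|_1^2$ and $|(E_pw,w)|\leq C|q|\,\|w\|_1^2$,
where $|q|\leq4\kappa h$. So the last term is at most $C'\ell h^2\int\|w\|_1^2$ in
absolute value. By (\ref{eq:energy}) and (\ref{eq:scales}),
\[
\ell h^2\int\|w\|_1^2\leq C'(\ell+h^2/\ell)\lambda^2\int\|w\|^2
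\leq C'd^{1/3}\lambda^2\int\|w\|^2,
\]
and (\ref{eq:carl}) follows.
\end{proof}

\medskip\noindent{\bf Contact on a side.}
Suppose first that $t_0\Psi_0<\beta_0^2$. By symmetry we may assume $q_0>0$. Near the
contact point $t\Psi=2\beta^2-cz^2$, where $z=q-b>\beta$. From
$b_0<2p_0<2d+2d\log(1+b_0/d)$ we get $b_0\leq6d$. Hence $h=\beta_0$ and
$\ell\geq b_0/7$. The bounds on $\gamma$ now give, at the contact point,
\[
tb_t\geq-\beta,\qquad|b_s|\leq C,\qquad|b_{ss}|\leq C/b.
\]

We first bound $z_0$. By (\ref{eq:par}),
$(\partial_t-\partial_s^2-\partial_q^2)\|u\|\leq C'\|u\|$ where $u\neq0$. As $e^\Psi$
touches $\|u\|$ from above, at the contact point
\[
\Psi_t\leq\Psi_s^2+\Psi_q^2+\Psi_{ss}+\Psi_{qq}+C'.
\]
Multiply by $t^2$ and use $t\leq\beta^2$, $\beta\leq z$ and $C't\leq1$. We obtain
\[
cz_0^2-8\beta_0z_0\leq C(c^2z_0^2+\beta_0z_0)
\]
with an absolute constant $C$. Fix $c\leq1/(2C)$. Then $z_0\leq C\beta_0$, where from
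now on $C$ may depend on $c$. Thus $\omega=2cz_0/\beta_0$ lies in $[2c,C]$, and
$Y_0=\kappa+z_0/\beta_0\leq2\kappa$ for large $\kappa$.

On a small cube $\Pi$ centered at the contact point, of size depending only on
$\kappa$, take
\[
\phi=\frac{c(Y-\kappa\gamma)^2-2\gamma^2}{1+\tau}
-\big(\tau^2+X^2+(Y-Y_0)^2\big)^2.
\]
The first term is at most $-\Psi/\lambda$, with equality at the center, so $\phi$ is
admissible by (\ref{eq:claim}). At the center, (\ref{eq:gamma}) gives
\begin{gather*}
\phi_Y=\omega,\qquad\phi_X=-(\kappa\omega+4),\qquad\phi_\tau\leq C,\\
\Q(v_1,v_2)=2c\|v_1-\kappa v_2\|^2-\big((\kappa\omega+4)\gamma_{XX}+4\big)\|v_2\|^2.
\end{gather*}
In particular $\Q(v_1,v_2)+C\kappa\|v_2\|^2$ is positive definite there. Recall that
$h/\ell\leq7/\kappa$. If the cube is small enough, then throughout it
\[
\Theta\leq C,\qquad\Q(v_1,v_2)\geq-C\kappa\|v_2\|^2,\qquad
\Q(\phi_X,\phi_Y)\geq c^3\kappa^2-C\kappa.
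\]
So (\ref{eq:energy}) and (\ref{eq:carl}) imply
\[
(c^3\kappa^2-C\kappa)\lambda^2\leq C'(1+d^{1/3}\lambda^2).
\]
Fix $\kappa$ so that $c^3\kappa^2-C\kappa\geq1$. Since $\lambda\geq K^2$, the inequality
is false when $d$ is small and $K$ is large.

\medskip\noindent{\bf Contact on the top.}
Suppose now that $t_0\Psi_0=\beta_0^2$. Then $|q_0|\leq b_0+\beta_0/\sqrt c\leq2b_0$
and $|q_0|\leq D$, so $|Y_0|\leq2\kappa$. Take
\[
\phi=\e_1Y^2-\frac{\gamma^2}{1+\tau}-X^2-\tau^2,\qquad
\Pi=\{|\tau|,|X|\leq\eta,\ |Y|\leq4\kappa\}.
\]
Here $\eta$ is an absolute constant so small that $\phi_X\leq-1$, $\gamma\leq2$ and
$\gamma^2/(1+\tau)\geq\frac34$ in $\Pi$. The number $\e_1>0$ will be small in terms
of $\kappa$.

At the contact point $e^{\lambda\phi}\|u\|\geq1$. By (\ref{eq:claim}),
\[
e^{\lambda\phi}\|u\|\leq e^{\lambda(16\kappa^2\e_1-X^2-\tau^2)}\quad\mbox{in }\Pi.
\]
For $|Y|\geq3\kappa$ we have moreover $\|u\|\leq e^{\lambda/2}$. Indeed, if $h=\beta_0$,
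then $\Psi\leq0$ there, because $c\kappa^2\geq8$. If $h=D$, then $|q|\geq2p$ there, and
we use (\ref{eq:data}) and (\ref{eq:scales}). So
$e^{\lambda\phi}\|u\|\leq e^{\lambda(16\kappa^2\e_1-1/4)}$ for $|Y|\geq3\kappa$. Hence $\phi$
is admissible when $\e_1$ is small.

We have $\phi_{YY}=2\e_1$, $\phi_{XY}=0$, $|\phi_{XX}|\leq C$ and
$|\phi_Y|\leq8\kappa\e_1$. Since $|\phi_X|\geq1$, also
$\|w_Y\|\leq\|Zw\|+8\kappa\e_1\|w_X\|$. For small $\e_1$ it follows that
\[
\Q(\phi_X,\phi_Y)\geq2\e_1-C\kappa^2\e_1^2\geq\e_1,\qquad
\Q(w_X,w_Y)\geq-C\|Zw\|^2.
\]
Now (\ref{eq:carl}) gives $\e_1\lambda^2\leq C'(1+d^{1/3}\lambda^2)$, which is again false
when $d$ is small and $K$ is large.

Thus there is no contact point. This proves (\ref{eq:claim}) and Lemma
\ref{lma:est}, and completes the proof of Theorems \ref{theo:heat} and
\ref{theo:main}. \qed

\end{document}
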